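\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Res}{\mathrm{Res}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}

\title[Additive convolutions via Euler--Maclaurin summation]{Additive convolutions of sums of divisors via Euler--Maclaurin summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramanujan predicted, and Ingham proved, an asymptotic formula for the additive convolution $S_{a,b}(n)$ of the functions $\sigma_a$ and $\sigma_b$. Lemke Oliver, Shrestha, and Thorne found its lower order terms by shifting a contour integral of a product of Hurwitz zeta functions.

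We give a short proof of their theorem in which all of the lower order terms come from one application of the Euler--Maclaurin formula. No contour is moved, and no zeta or gamma function is estimated on a vertical line. The argument also sharpens the error term when $1\le a<b\le a+3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma_a(n)=\sum_{d\mid n}d^a$, and for positive real numbers $a$ and $b$ consider
\[
S_{a,b}(n):=\sum_{k=1}^{n-1}\sigma_a(k)\sigma_b(n-k).
\]
For a few pairs of odd integers this sum has a closed form, such as
\[
S_{1,3}(n)=\frac{7}{80}\sigma_5(n)-\frac{n}{8}\sigma_3(n)+\frac1{24}\sigma_3(n)-\frac1{240}\sigma_1(n).
\]
Ramanujan \cite{Ramanujan} obtained an asymptotic formula for all odd $a$ and $b$, and he expected its leading term to be correct for all positive parameters. Ingham \cite{Ingham} confirmed this, and Halberstam \cite{Hal1,Hal2} saved a power of $n$ in the error. Lemke Oliver, Shrestha, and Thorne \cite{LST} then showed that the second and third terms of the identity above also have analogues for real parameters.

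In this paper we give a simpler proof of their main theorem. To state it, let
\begin{align*}
T_{a,b}(n)&:=\frac{\Gamma(a+1)\Gamma(b+1)}{\Gamma(a+b+2)}\frac{\zeta(a+1)\zeta(b+1)}{\zeta(a+b+2)}\sigma_{a+b+1}(n)\\
&\qquad+\frac{\zeta(1-a)\zeta(b+1)}{(b+1)\zeta(b-a+2)}n^a\sigma_{b-a+1}(n),
\end{align*}
let $\zeta(s,\alpha)$ be the Hurwitz zeta function, and for $d\ge1$ let
\[
H_d:=\{(h/d,\,j/d): 1\le h,j\le d,\ hj\equiv n\pmod d\}.
\]
For integers $m\ge0$, keeping the name used in \cite{LST}, we set
\[
\Res(-m):=(-1)^m\binom bm n^{b-m}\sum_{d\ge1}\frac{C_{d,m}}{d^{\,b-a-2m}},
\qquad
C_{d,m}:=\sum_{(\alpha,\beta)\in H_d}\zeta(-a-m,\alpha)\zeta(-m,\beta).
\]

\begin{theorem}[{\cite[Theorem 4.2]{LST}}]\label{thm:main}
Let $a,b>0$ and $\epsilon>0$.

1. For $b-a>3/2$ we have
\[
S_{a,b}(n)=T_{a,b}(n)+\sum_{0\le m<\frac{b-a}2-\frac34}\Res(-m)+O_{a,b,\epsilon}\bigl(n^{\frac{a+b}2+\frac34+\epsilon}\bigr).
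\]
Each series $\Res(-m)$ occurring here converges absolutely and is $O_{a,b}(n^{b-m})$. When $a$ is an odd integer, $\Res(0)=-\frac12\zeta(-a)\sigma_b(n)$, and $\Res(-m)$ vanishes for all $m\ge1$.

2. For $\max\{a,2-a\}<b\le a+3/2$ we have
\[
S_{a,b}(n)=T_{a,b}(n)+O_{a,b,\epsilon}\bigl(n^{\frac{a+b}2+1+\epsilon}\bigr).
\]
\end{theorem}

The proof in \cite{LST} expresses $S_{a,b}(n)$ through Mellin integrals of $\zeta(s-a,\alpha)\zeta(s,\beta)$ and moves the contour to the left. For the first part it uses the functional equations of both factors, Stirling's formula, and Weil's bound for Kloosterman sums. For the second part it also needs an approximate functional equation for $\zeta(s,\beta)$, followed by a separate analysis of the resulting exponential sums.

Of these tools we keep only Weil's bound, and only the first part depends on it. We replace the weight $(n-k)^b$ by an exponential. The sum over one factor of $k$ then becomes a function whose derivatives and antiderivative are all explicit, and the sum over the other factor can be done by the Euler--Maclaurin formula. The integral in that formula gives the second term of $T_{a,b}(n)$, and the boundary terms give the $\Res(-m)$. The analytic part of the remainder estimate comes down to the distance from a point to a line.

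The same estimates improve the second part of the theorem when $a\ge1$.

\begin{theorem}\label{thm:better}
If $1\le a<b\le a+3/2$, then
\[
S_{a,b}(n)=T_{a,b}(n)+O_{a,b,\epsilon}\bigl(n^{\frac{2a+b}3+1+\epsilon}\bigr).
\]
\end{theorem}

For $S_{1,2}(n)$, which arises in \cite{LST} from a count of square-tiled surfaces, this lowers the exponent from $5/2$ to $7/3$.

Three steps below are taken from \cite{LST} and proved again here: the opening of $\sigma_b$ that leads to the sets $H_d$, the reduction of exponential sums over $H_d$ to Kloosterman sums, and the parity argument for odd $a$. Our use of Euler--Maclaurin summation follows Zagier \cite{Zagier}. His method was applied to Lambert series near roots of unity by Dorigoni and Kleinschmidt \cite{DK}, and was developed for a complex variable in a fixed sector by Bringmann, Jennings-Shaffer, and Mahlburg \cite{BJM}. What we add is a bound for the remainder that holds in a whole half-plane and retains the cancellation over $H_d$. For exact identities involving related convolutions, obtained from trace formulas, see Fedosova and Klinger-Logan \cite{FK}.

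\medskip
Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. In Section \ref{sec:improve} we deduce Theorem \ref{thm:better} and comment on the role of Weil's bound.

\section{Proof of the main theorem}\label{sec:proof}

Throughout, $b>a>0$ and $\epsilon>0$ is small. Implied constants may depend on $a$, $b$, $\epsilon$, and the indices $c$, $m$, $M$ below, but on nothing else. We write $e(u)=e^{2\pi iu}$ and $u_+=\max\{u,0\}$, and complex powers take their principal values. Given $\alpha,\beta\in(0,1]$, the variable $x$ always runs over $\alpha+\ZZ_{\ge0}$ and the variable $y$ over $\beta+\ZZ_{\ge0}$. A sum over $H_d$ means a sum over $(\alpha,\beta)\in H_d$. Note that $H_d$ is symmetric in $\alpha$ and $\beta$.

Our starting point is Euler's integral
\begin{equation}\label{eq:pair}
\int_{\RR}u_+^c\,e^{-uw}e(-u\xi)\,du=\frac{\Gamma(c+1)}{(w+2\pi i\xi)^{c+1}}\qquad(c>0,\ \Re w>0).
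\end{equation}
The function $u_+^ce^{-uw}$ is continuous and decays exponentially, and its transform decays like $|\xi|^{-c-1}$. Hence both Fourier inversion and Poisson summation apply to it. From now on let $z=1+it$, and define
\[
I[F]:=\frac{\Gamma(b+1)}{2\pi}\int_{\RR}F(z)\,e^zz^{-b-1}\,dt.
\]
Inverting \eqref{eq:pair} with $w=1$ gives $u_+^c=\frac{\Gamma(c+1)}{2\pi}\int_\RR e^{uz}z^{-c-1}\,dt$, and therefore
\begin{equation}\label{eq:I}
I[e^{-vz}]=(1-v)_+^b\quad(v\in\RR),\qquad I[z^\lambda]=\frac{\Gamma(b+1)}{\Gamma(b+1-\lambda)}\quad(\lambda<b).
\end{equation}

\begin{lemma}\label{lem:start}
For $\Re w>0$, let $G_d(w):=\sum_{H_d}\sum_{x,y}x^ae^{-xyw}$. Then
\begin{equation}\label{eq:start}
S_{a,b}(n)=n^b\sum_{d\ge1}d^{a-b}\,I\bigl[G_d(d^2z/n)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
The pairs $(xd,yd)$ are exactly the pairs of positive integers whose product is congruent to $n$ modulo $d$. Thus
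\[
d^aG_d(d^2z/n)=\sum_{\substack{k\ge1\\ k\equiv n\pmod d}}\sigma_a(k)e^{-kz/n}.
\]
By absolute convergence we may apply $I$ term by term. By \eqref{eq:I}, the right side of \eqref{eq:start} becomes $\sum_{k<n}\sigma_a(k)\sum_{d\mid n-k}\bigl((n-k)/d\bigr)^b$, which is $S_{a,b}(n)$.
\end{proof}

Since \eqref{eq:I} evaluates $I$ on powers, our task is to expand $G_d(w)$ in powers of $w$.

\subsection{Properties of the inner sum}

For $c>-1$ and $\Re w>0$, let
\[
E_c(w,\alpha):=\sum_x x^ce^{-xw}-\frac{\Gamma(c+1)}{w^{c+1}}
\]
be the difference between a sum and the corresponding integral. The following facts are classical. Knopp and Robins \cite{KR} prove \eqref{eq:lip} in the same way and deduce Hurwitz's functional equation from it.

\begin{lemma}\label{lem:E}
We have $\frac{\partial}{\partial w}E_c=-E_{c+1}$, and for $c>0$ we have the Lipschitz formula
\begin{equation}\label{eq:lip}
E_c(w,\alpha)=\Gamma(c+1)\sum_{\ell\ne0}\frac{e(\ell\alpha)}{(w+2\pi i\ell)^{c+1}}.
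\end{equation}
For all $c>-1$, the function $E_c$ extends holomorphically to $|w|<2\pi$, and $E_c(0,\alpha)=\zeta(-c,\alpha)$.
\end{lemma}

\begin{proof}
The first claim is immediate, and \eqref{eq:lip} is Poisson summation for \eqref{eq:pair}. The extension is given by \eqref{eq:lip} when $c>0$, and by integrating $-E_{c+1}$ otherwise. Finally, for $\Re s>c+1$,
\[
\Gamma(s)\zeta(s-c,\alpha)=\int_0^\infty\sum_x x^ce^{-xw}\,w^{s-1}\,dw=\frac{\Gamma(c+1)}{s-c-1}+\frac{E_c(0,\alpha)}{s}+A(s),
\]
where $A(s)$ is the integral over $w\ge1$ plus $\int_0^1(E_c(w,\alpha)-E_c(0,\alpha))w^{s-1}\,dw$. As $A(s)$ is holomorphic for $\Re s>-1$, we may multiply by $s$ and let $s\to0$.
\end{proof}

\subsection{Analysis of the main terms}

For $M\ge1$, let $P_M$ be the $1$-periodic function that equals $-B_M(u)/M!$ on $(0,1]$, where $B_M$ is the Bernoulli polynomial. It has mean zero, and $P_{m+1}(\beta)=\zeta(-m,\beta)/m!$ for $\beta\in(0,1]$ by \cite[Theorem 12.13]{Apostol}. If $f$ is smooth on $[0,\infty)$ and is integrable together with its derivatives, then $M$ integrations by parts give the Euler--Maclaurin formula
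\[
\sum_y f(y)=\int_0^\infty f(u)\,du+\sum_{0\le m<M}P_{m+1}(\beta)f^{(m)}(0)+\int_0^\infty P_M(\beta-u)f^{(M)}(u)\,du.
\]

Take $f(u)=E_a(uw,\alpha)$. By definition, $E_c(uw,\alpha)$ decays like $u^{-c-1}$ as $u\to\infty$. Lemma \ref{lem:E} therefore shows that the formula applies, with
\[
f^{(m)}(u)=(-w)^mE_{a+m}(uw,\alpha),\qquad
\int_0^\infty f(u)\,du=\frac{E_{a-1}(0,\alpha)}{w}=\frac{\zeta(1-a,\alpha)}{w}.
\]
Now $\sum_xx^ae^{-xyw}=\Gamma(a+1)(yw)^{-a-1}+f(y)$. Summing over $y$ and over $H_d$, and writing $Z_d(s):=\sum_{H_d}\zeta(s,\alpha)=\sum_{H_d}\zeta(s,\beta)$, we obtain
\begin{equation}\label{eq:expansion}
G_d(w)=\frac{\Gamma(a+1)Z_d(1+a)}{w^{a+1}}+\frac{Z_d(1-a)}{w}+\sum_{0\le m<M}C_{d,m}\frac{(-w)^m}{m!}+R_{d,M}(w),
\end{equation}
where
\begin{equation}\label{eq:RM}
R_{d,M}(w)=(-w)^M\int_0^\infty\sum_{H_d}E_{a+M}(uw,\alpha)P_M(\beta-u)\,du\qquad(M\ge1).
\end{equation}
The expansion \eqref{eq:expansion} also holds for $M=0$, with
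\begin{equation}\label{eq:R0}
R_{d,0}(w)=\sum_{H_d}\Bigl(\sum_yE_a(yw,\alpha)-\frac{\zeta(1-a,\alpha)}{w}\Bigr).
\end{equation}
One identity handles both of the first two terms of \eqref{eq:expansion}.

\begin{lemma}\label{lem:Z}
For $s>-b$ with $s\ne1$ we have, with absolute convergence,
\[
\sum_{d\ge1}\frac{Z_d(s)}{d^{\,b+s+1}}=\frac{\zeta(s)\zeta(b+1)}{\zeta(b+s+1)}\cdot\frac{\sigma_{b+s}(n)}{n^{b+s}}.
\]
\end{lemma}

\begin{proof}
Let $c_q(n)=\sum_{g\mid(q,n)}g\mu(q/g)$ be Ramanujan's sum. The congruence $kj\equiv n\pmod d$ has $(k,d)$ solutions $j$ if $(k,d)\mid n$ and none otherwise. By M\"obius inversion this number is $\sum_{q\mid(k,d)}c_q(n)$. So for $\Re s>1$,
\[
d^{-s}Z_d(s)=\sum_{k\ge1}k^{-s}\sum_{q\mid(k,d)}c_q(n)=\zeta(s)\sum_{q\mid d}c_q(n)q^{-s},
\]
and the outer expressions agree for all $s\ne1$ by continuation. Multiply by $d^{-b-1}$ and sum over $d$. The result is $\zeta(s)\zeta(b+1)\sum_qc_q(n)q^{-b-s-1}$. By the definition of $c_q(n)$, the last series converges absolutely to $\sigma_{-b-s}(n)/\zeta(b+s+1)$.
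\end{proof}

Let $0\le M<b+1$, insert \eqref{eq:expansion} into \eqref{eq:start}, and use \eqref{eq:I}. The first two terms contribute
\[
\frac{\Gamma(a+1)\Gamma(b+1)}{\Gamma(a+b+2)}\,n^{a+b+1}\sum_{d\ge1}\frac{Z_d(1+a)}{d^{\,a+b+2}}+\frac{n^{b+1}}{b+1}\sum_{d\ge1}\frac{Z_d(1-a)}{d^{\,b-a+2}},
\]
which is $T_{a,b}(n)$ by Lemma \ref{lem:Z}. Since $I[z^m]=m!\binom bm$, the term of index $m$ contributes $\Res(-m)$. Thus, provided that the series $\Res(-m)$ with $m<M$ converge,
\begin{equation}\label{eq:error}
S_{a,b}(n)-T_{a,b}(n)-\sum_{0\le m<M}\Res(-m)\ll n^b\sum_{d\ge1}d^{a-b}\int_\RR\frac{|R_{d,M}(d^2z/n)|}{|z|^{b+1}}\,dt.
\end{equation}

Suppose for the moment that $a$ is an odd integer, so that
\[
C_{d,m}=m!\,(a+m)!\sum_{H_d}P_{a+m+1}(\alpha)P_{m+1}(\beta).
\]
Modulo $1$, the set $H_d$ is invariant under negation, and $P_j(-u)=(-1)^jP_j(u)$ unless $j=1$ and $u\in\ZZ$. Hence everything cancels except the terms with $m=0$ and $\beta=1$. These occur only if $d\mid n$, and then
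\[
C_{d,0}=\zeta(0)\sum_{h=1}^d\zeta(-a,h/d)=-\tfrac12d^{-a}\zeta(-a).
\]
This gives $\Res(0)=-\frac12\zeta(-a)\sigma_b(n)$ and $\Res(-m)=0$ for $m\ge1$.

\subsection{Error analysis for $b-a>3/2$}

We use Weil's bound \cite[Corollary 11.12]{IK}: for all integers $r,k$ and $q\ge1$, the sum $K(r,k;q)=\sum_{v\bar v\equiv1\pmod q}e((r\bar v+kv)/q)$ satisfies
\[
|K(r,k;q)|\le\sigma_0(q)\,(r,k,q)^{1/2}q^{1/2}.
\]
We also use the elementary estimates
\begin{equation}\label{eq:gcd}
\sum_{1\le k\le d}\frac{(k,d)}{k}\ll d^\epsilon,\qquad\sum_{k\ge1}\frac{(k,d)}{k^{1+a}}\ll d^\epsilon,
\end{equation}
which follow from $(k,d)\le\sum_{g\mid(k,d)}g$ and $\sigma_0(d)\ll d^{\epsilon}$.

\begin{lemma}\label{lem:weil}
For $M\ge1$, $\ell\in\ZZ$, and $u\in\RR$, we have
\[
\sum_{H_d}e(\ell\alpha)P_M(\beta-u)\ll d^{1/2+\epsilon}(\ell,d).
\]
\end{lemma}

\begin{proof}
We complete the sum. For $\beta\in\frac1d\ZZ$, write $P_M(\beta-u)=\sum_{-d/2<k\le d/2}\gamma_ke(k\beta)$. As $P_M$ has bounded variation on a period, partial summation gives $\gamma_k\ll1/|k|$ for $k\ne0$. Also $\gamma_0\ll1/d$, because $\gamma_0$ is a Riemann sum for $\int_0^1P_M=0$.

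Next let $(h/d,\beta)\in H_d$, with $\beta=v/q$ in lowest terms and $d=gq$. The congruence defining $H_d$ says that $g\mid n$ and $h\equiv(n/g)\bar v\pmod q$. The sum of $e(\ell h/d)$ over these $g$ values of $h$ is $g\,e(\ell n\bar v/(g^2q))$ if $g\mid\ell$, and is zero otherwise. Therefore
\[
\sum_{H_d}e(\ell\alpha+k\beta)=\sum_{g\mid(d,n,\ell)}g\,K(\ell n/g^2,k;d/g)\ll\sigma_0(d)^2d^{1/2}(\ell,d)(k,d).
\]
Multiply by $\gamma_k$ and sum over $k$ using \eqref{eq:gcd}.
\end{proof}

For $\Re w>0$, put $\rho:=|w|/\Re w\ge1$. The one geometric fact we need is that
\begin{equation}\label{eq:distance}
\text{the point $-2\pi i\ell$ lies at distance $2\pi|\ell|/\rho$ from the line $\RR w$.}
\end{equation}

\begin{lemma}\label{lem:R}
We have $C_{d,m}\ll d^{1/2+\epsilon}$ for $m\ge0$. If $M\ge0$ and $\max\{0,M-1\}\le\theta\le M$, then
\[
R_{d,M}(w)\ll d^{1/2+\epsilon}\rho^{a+1}(\rho|w|)^\theta.
\]
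\end{lemma}

\begin{proof}
For $c>0$, $M\ge1$, and $u\ge0$, formula \eqref{eq:lip} and Lemma \ref{lem:weil} give
\begin{equation}\label{eq:key}
\sum_{H_d}E_c(uw,\alpha)P_M(\beta-u)\ll d^{1/2+\epsilon}\sum_{\ell\ne0}\frac{(\ell,d)}{|uw+2\pi i\ell|^{c+1}}.
\end{equation}
Taking $u=0$, $c=a+m$, and $M=m+1$, and using \eqref{eq:gcd}, we get the bound for $C_{d,m}$.

By \eqref{eq:distance},
\[
\int_\RR\frac{du}{|uw+2\pi i\ell|^{c+1}}=\frac1{|w|}\int_\RR\frac{dv}{\bigl(v^2+(2\pi\ell/\rho)^2\bigr)^{(c+1)/2}}\ll\frac1{|w|}\Bigl(\frac{\rho}{|\ell|}\Bigr)^c.
\]
For $M\ge1$ we take $c=a+M$, and then \eqref{eq:RM}, \eqref{eq:key}, and \eqref{eq:gcd} yield
\[
R_{d,M}(w)\ll d^{1/2+\epsilon}\rho^{a+M}|w|^{M-1}.
\]
This is the case $\theta=M-1$. The case $\theta=M$ follows for every $M\ge0$, since
\[
R_{d,M}(w)=C_{d,M}\frac{(-w)^M}{M!}+R_{d,M+1}(w).
\]
For $\theta$ in between, use the smaller of the two bounds.
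\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Let $M=\lceil\frac{b-a}2-\frac34\rceil$, so that the integers $0\le m<M$ are those in the theorem. They satisfy $b-a-2m>3/2$, so by Lemma \ref{lem:R} the series $\Res(-m)$ converges absolutely and is $O(n^{b-m})$.

Let $\theta=\frac{b-a}2-\frac34-\epsilon$, which lies in $[M-1,M]$ for small $\epsilon$. At $w=d^2z/n$ we have $\rho=|z|$ and $|w|=d^2|z|/n$. By Lemma \ref{lem:R}, the right side of \eqref{eq:error} is
\[
\ll n^{b-\theta}\sum_{d\ge1}d^{\,a-b+2\theta+\frac12+\epsilon}\int_\RR|z|^{a-b+2\theta}\,dt
=n^{\frac{a+b}2+\frac34+\epsilon}\sum_{d\ge1}d^{-1-\epsilon}\int_\RR|z|^{-\frac32-2\epsilon}\,dt,
\]
and the sum and the integral both converge.
\end{proof}

\subsection{Error analysis for $b-a\le3/2$}

Here we take $M=0$, and we need a bound that decays as $|w|$ grows. The triangle inequality is enough.

\begin{lemma}\label{lem:R0}
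If $0\le\eta\le\min\{a,1\}$, then $R_{d,0}(w)\ll d^{1+\epsilon}\rho^{a+1}|w|^{-\eta}$.
\end{lemma}

\begin{proof}
We first note that, whenever $r:=\Re w>0$,
\begin{equation}\label{eq:trivial}
E_a(w,\alpha)\ll\rho^{a+1}(1+|w|)^{-a}\qquad\text{and}\qquad E_a(w,\alpha)\ll\alpha^{-1}\rho^{a+1}|w|^{-a-1}.
\end{equation}
The first bound follows from \eqref{eq:lip}, since $|w+2\pi i\ell|$ is at least $r=|w|/\rho$ and, by \eqref{eq:distance}, at least $|\ell|/\rho$. The second follows from the definition of $E_a$: the term $x=\alpha$ is $\ll\alpha^a(\alpha r)^{-a-1}$, and the terms $x>1$ total at most $\sum_{j\ge1}(2j)^ae^{-jr}\ll r^{-a-1}$.

For $|w|\le1$ the claim is weaker than Lemma \ref{lem:R}, so let $|w|>1$. In \eqref{eq:R0}, apply the first bound of \eqref{eq:trivial} to the term $y=\beta$ and the second to the terms $y>1$. Together the two bounds also give $\zeta(1-a,\alpha)=\int_0^\infty E_a(u,\alpha)\,du\ll\alpha^{-1}$. Hence
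\[
R_{d,0}(w)\ll\rho^{a+1}\sum_{H_d}\Bigl(\frac1{(\beta|w|)^{\eta}}+\frac1{\alpha|w|}\Bigr)\le\rho^{a+1}|w|^{-\eta}\sum_{H_d}\Bigl(\frac1\beta+\frac1\alpha\Bigr).
\]
The last sum is at most $2d\sum_{k\le d}(k,d)/k$, which is $O(d^{1+\epsilon})$ by \eqref{eq:gcd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Let $\eta=1-\frac{b-a}2+\epsilon$, which is positive. The hypothesis $b>\max\{a,2-a\}$ says precisely that $\eta<\min\{a,1\}$ for small $\epsilon$. By Lemma \ref{lem:R0}, the right side of \eqref{eq:error} with $M=0$ is
\[
\ll n^{b+\eta}\sum_{d\ge1}d^{\,a-b-2\eta+1+\epsilon}\int_\RR|z|^{a-b-\eta}\,dt
=n^{\frac{a+b}2+1+\epsilon}\sum_{d\ge1}d^{-1-\epsilon}\int_\RR|z|^{-1-\frac{b-a}2-\epsilon}\,dt,
\]
and again the sum and the integral converge.
\end{proof}

\section{Possible improvements}\label{sec:improve}

Lemma \ref{lem:R0} appeals to Lemma \ref{lem:R} only with $d^{1+\epsilon}$ in place of $d^{1/2+\epsilon}$. For that, the trivial bound $\#H_d\ll d^{1+\epsilon}$ can replace Lemma \ref{lem:weil}. So the second part of Theorem \ref{thm:main} needs no Kloosterman sums, and by using them we can do better.

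\begin{proof}[Proof of Theorem \ref{thm:better}]
Since $a\ge1$, we may take $\eta=1$ in Lemma \ref{lem:R0}. A weighted geometric mean of this bound and the case $M=0$ of Lemma \ref{lem:R} gives
\[
R_{d,0}(w)\ll d^{\frac{1+\lambda}2+\epsilon}\rho^{a+1}|w|^{-\lambda}\qquad(0\le\lambda\le1).
\]
With $\lambda=1-\frac23(b-a)+\epsilon$, the right side of \eqref{eq:error} is
\[
\ll n^{b+\lambda}\sum_{d\ge1}d^{-1-\epsilon/2}\int_\RR|z|^{-1-\frac{b-a}3-\epsilon}\,dt\ll n^{\frac{2a+b}3+1+\epsilon}.\qedhere
\]
\end{proof}

By contrast, we do not expect the first part of Theorem \ref{thm:main} to have a proof without an input comparable to Weil's bound. For $(a,b)=(3,7)$, its error term is a nonzero multiple of Ramanujan's $\tau(n)$ plus $O(n^3)$, so the theorem contains the estimate $\tau(n)\ll n^{23/4+\epsilon}$.

Finally, the exponent in Theorem \ref{thm:better} equals $\frac{a+b}2+\frac34$ when $b-a=3/2$. To reach $\frac{a+b}2+\frac34$ for smaller $b-a$, or to go below it, this approach would seem to require cancellation in the sum over $d$, which \eqref{eq:error} discards. Some spectral methods that may provide it are discussed in \cite[Section 5]{LST}.

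\end{document}
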